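\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{dfn*}{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{N}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the converse to Maz'ya's inequality under curvature lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
E.~Milman proved that under a lower bound on the Bakry--\'Emery curvature, an $(N,q)$ Orlicz-Sobolev inequality implies the matching isoperimetric inequality, with constants independent of the dimension. We prove this by applying the functional inequality once, to a truncation of the heat flow of a set. The same test function serves for every $q$ and $N$, and for non-smooth measures. The argument also includes $q=1$, and gives the optimal dependence on the curvature for $1<q<2$.
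\end{abstract}

\section{Introduction}

By the classical work of Maz'ya \cite{Mazya}, isoperimetric inequalities yield lower bounds on capacities, and through them Sobolev-type inequalities. The reverse implication fails for spaces with narrow necks, but may be recovered when the curvature is bounded below. We begin with the setting.

Throughout, $(M,g)$ is a smooth complete connected Riemannian manifold with geodesic distance $d$, and $\mu$ is a Borel probability measure on $M$. We write $\F$ for the class of functions whose restriction to each ball is Lipschitz, and $|\nabla f|(x) := \limsup_{y \to x} |f(y)-f(x)|/d(x,y)$.

\begin{dfn*}
For $1 \leq q < \infty$ and $0<a\leq a'<1$, the $q$-capacity profile is:
\[
Cap_q(a,a') := \inf \norm{|\nabla \Phi|}_{L_q(\mu)} ~,
\]
where $\Phi \in \F$ takes values in $[0,1]$, $\mu\set{\Phi=1} \geq a$ and $\mu\set{\Phi=0} \geq 1-a'$.
\end{dfn*}

\begin{dfn*}
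Let $\kappa \geq 0$. A probability measure $\nu$ on $M$ is smoothly $\kappa$-semi-convex if $d\nu = e^{-\psi} dvol_M$ with $\psi \in C^2(M)$ and:
\[
Ric_g + Hess_g \psi \geq -\kappa g ~.
\]
We call $\mu$ $\kappa$-semi-convex if it is a limit of such measures in the total-variation distance $\norm{\mu-\nu}_{TV} := \sup_B |\mu(B)-\nu(B)|$.
\end{dfn*}

E.~Milman \cite{MilmanConverse} showed that for these measures Maz'ya's implication can be reversed, up to dimension independent constants (Theorem \ref{thm:Milman} below). His proof, which is the only one of the full statement that we know, establishes two decay estimates for the diffusion semi-group, one for $q \geq 2$ and one for $q \leq 2$. Each comes from a non-linear differential inequality and the duality of Orlicz norms. Non-smooth measures require a further approximation argument from \cite[Section 6]{MilmanRole}, since the functional inequality does not automatically pass from $\mu$ to the approximating measures.

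The purpose of this note is to remove all of these steps. Given a set $A$, we run the heat flow from its (approximate) indicator for time $s^2$, and truncate at the levels $1/4$ and $3/4$. The result has gradient at most of order $1/s$. By Markov's inequality, this gradient vanishes outside a set whose measure is at most of order $s$ times the boundary measure of $A$. All of its $L_q$ norms are therefore controlled at once, and the theorem follows by inserting this function into the hypothesis.

Section \ref{sec:defs} fixes the notation and describes the earlier work. The test function is constructed in Section \ref{sec:caps} and used in Section \ref{sec:converse}. Beyond the basic properties of the heat semi-group, the only result we quote is the Bakry--\'Emery commutation inequality (\ref{eq:BE}).

\section{Definitions and Preliminaries} \label{sec:defs}

\subsection{Isoperimetric Inequalities}

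For a Borel set $A$, put $A_\eps := \set{x \,;\, d(x,A)<\eps}$. Its boundary measure is:
\[
\mu^+(A) := \liminf_{\eps \to 0+} \frac{\mu(A_\eps \setminus A)}{\eps} ~.
\]
An isoperimetric inequality is a lower bound on the profile:
\[
\tilde{I}(a) := \inf \set{ \mu^+(A) \; ; \; \mu(A) \in \set{a,1-a} } ~, \quad a \in [0,1/2] ~.
\]

\subsection{Functional Inequalities}

Let $\J$ be the class of increasing continuous bijections of $[0,\infty)$; its convex members are called Young functions. For $N \in \J$, set:
\[
\norm{f}_{N(\mu)} := \inf \set{ v>0 \; ; \int N(|f|/v) \, d\mu \leq 1 } ~, \qquad N^\wedge(a) := \frac{1}{N^{-1}(1/a)} ~,
\]
with $N^\wedge(0):=0$. Then $\norm{f}_{N(\mu)}$ is homogeneous and monotone in $|f|$, the function $N^\wedge$ is increasing, and $\norm{\chi_B}_{N(\mu)} = N^\wedge(\mu(B))$. The $(N,q)$ Orlicz-Sobolev inequality with constant $D>0$ reads:
\begin{equation} \label{eq:OS}
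\forall f \in \F \qquad D \norm{f - M_\mu f}_{N(\mu)} \leq \norm{|\nabla f|}_{L_q(\mu)} ~,
\end{equation}
where $M_\mu f$ is a median of $f$.

\subsection{Known Connections}

The statement to be proved is \cite[Theorem 4.1]{MilmanConverse}. Here and below, when $\kappa=0$, a term with $\kappa$ in the denominator is omitted from the minimum.

\begin{thm}[E.~Milman] \label{thm:Milman}
Let $1<q \leq \infty$, $r := \max(q,2)$, and let $N$ be a Young function with $N(x)^{1/q}/x$ non-decreasing. There is a constant $C_{N,q}>0$, depending only on $N$ and $q$, such that every $\kappa$-semi-convex $\mu$ satisfying (\ref{eq:OS}) also satisfies:
\[
\tilde{I}(a) \geq C_{N,q} \min\brac{D,\frac{D^r}{\kappa^{(r-1)/2}}} a^{1-1/q} N^\wedge(a) \qquad \forall a \in [0,1/2] ~.
\]
\end{thm}

The prototype is Buser's reverse Cheeger inequality \cite{Buser}, which Matei \cite{Matei} extended to the $q$-Laplacian on closed manifolds. The dimension-free semi-group method, on which we also rely, is due to Ledoux \cite{LedouxBuser,LedouxSurvey} and Bakry--Ledoux \cite{BakryLedoux}. The case $\kappa=0$ of Theorem \ref{thm:Milman} was studied in \cite{MilmanRole}, where smooth measures and $q \geq 2$ are handled by a short duality argument. Concentration inequalities, which correspond to $q=\infty$, were treated geometrically in \cite{MilmanDuke}, and then by Ledoux \cite{LedouxConcentration} using Lipschitz bounds on the heat flow of an indicator.

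Truncation is a standard tool in Maz'ya's theory. The construction closest to ours comes from surface area testing. Kothari, Nayyeri, O'Donnell and Wu \cite{KNOW} and Neeman \cite[Section 2]{Neeman} threshold the heat flow of an indicator, and combine a gradient bound with Markov's inequality to find a nearby set of small boundary measure. We use the same mechanism to bound $q$-capacities.

\section{Capacities} \label{sec:caps}

\subsection{Semi-group estimates}

Let $\nu$ be smoothly $\kappa$-semi-convex, and let $(P_t)_{t \geq 0}$ be the diffusion semi-group generated by $L := \Delta - \nabla \psi \cdot \nabla$. The operators $P_t$ are given by probability kernels and are symmetric in $L_2(\nu)$. For $h \in C_c^\infty(M)$, we have $\partial_t P_t h = L P_t h = P_t L h$ in the classical sense. The curvature enters only through the Bakry--\'Emery commutation inequality:
\begin{equation} \label{eq:BE}
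|\nabla P_t h|^2 \leq e^{2\kappa t} P_t(|\nabla h|^2) ~.
\end{equation}
It holds for $h \in C_c^\infty(M)$, and hence, by cutting off and smoothing, for bounded $h \in C^1(M)$ with bounded gradient. See \cite{BakryEmery}, and \cite[Theorem 2.3.1]{Wang} for complete manifolds with a $C^1$ drift.

The next lemma and its proof are from \cite{BakryLedoux,LedouxSurvey}. We include the argument to keep this note self-contained.

\begin{lem}[Bakry--Ledoux, Ledoux] \label{lem:heat}
Let $t>0$ with $2\kappa t \leq 1$, and let $f$ be bounded and Lipschitz. Then $P_t f$ is Lipschitz with constant $\norm{f}_\infty/\sqrt{t}$, and:
\[
\int |f - P_t f| \, d\nu \leq 2 \sqrt{t} \int |\nabla f| \, d\nu ~.
\]
\end{lem}

\begin{proof}
Let $h \in C_c^\infty(M)$. The functions $P_\tau h$, $|\nabla P_\tau h|$ and $L P_\tau h$ are bounded, uniformly in $\tau \in [0,t]$. Differentiating $\tau \mapsto P_\tau((P_{t-\tau}h)^2)$, and using (\ref{eq:BE}) and $e^{-2\kappa\tau} \geq 1 - \tau/t$, we get:
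\[
P_t(h^2) - (P_t h)^2 = 2 \int_0^t P_\tau(|\nabla P_{t-\tau} h|^2) \, d\tau \geq 2 |\nabla P_t h|^2 \int_0^t e^{-2\kappa \tau} d\tau \geq t \, |\nabla P_t h|^2 ~.
\]
This proves the first assertion for $h$. It follows for $f$ by dominated convergence, since $f$ is a pointwise limit of such functions $h$ with $\norm{h}_\infty \leq \norm{f}_\infty$.

If moreover $|h| \leq 1$, then by symmetry and integration by parts:
\begin{align*}
\int h \, (f - P_t f) \, d\nu &= - \int_0^t \!\! \int f \, L P_\tau h \, d\nu \, d\tau \\
&= \int_0^t \!\! \int \nabla f \cdot \nabla P_\tau h \, d\nu \, d\tau \leq \int_0^t \frac{d\tau}{\sqrt{\tau}} \int |\nabla f| \, d\nu ~.
\end{align*}
To justify the integration by parts, multiply $f$ by the compactly supported cut-off $(1-d(\cdot,x_0)/R)_+$ and let $R \to \infty$; the extra term is $O(1/R)$. The supremum over $h$ gives the second assertion.
\end{proof}

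\subsection{The test function}

\begin{prop} \label{prop:test}
Let $\mu$ be $\kappa$-semi-convex, let $A$ be a non-empty Borel set with $\mu^+(A) < b < \infty$, and let $s>0$ with $2\kappa s^2 \leq 1$. Then there are a Borel set $E$ and a Lipschitz function $\Phi : M \to [0,1]$ such that:
\[
\mu(E) \leq 8 s b ~, \qquad \Phi = \chi_A \text{ outside } E ~, \qquad |\nabla \Phi| \leq \frac{\chi_E}{s} ~.
\]
\end{prop}

\begin{proof}
Since $\mu^+(A)<b$, there is an $\eps>0$ for which $S := A_\eps \setminus A$ satisfies $(1+2s/\eps) \mu(S) < 2sb$. As this inequality is strict, we may then choose a smoothly $\kappa$-semi-convex $\nu$ so close to $\mu$ that:
\begin{equation} \label{eq:choice}
4 (1+2s/\eps) \, \nu(S) + \norm{\mu-\nu}_{TV} \leq 8sb ~.
\end{equation}
With $P_t$ the semi-group of $\nu$, define:
\[
f := \brac{1 - d(\cdot,A)/\eps}_+ ~, \qquad u := P_{s^2} f ~, \qquad E := \set{ |u - \chi_A| \geq 1/4 } ~.
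\]
Outside $S$ we have $f=\chi_A$, so $f$ is extremal there, and its gradient vanishes there wherever it exists. Hence $|f - \chi_A| \leq \chi_S$, and $|\nabla f| \leq \chi_S/\eps$ $\nu$-almost everywhere. By Markov's inequality and Lemma \ref{lem:heat}:
\[
\nu(E) \leq 4 \int \brac{|f-\chi_A| + |u-f|} d\nu \leq 4 (1+2s/\eps) \, \nu(S) ~,
\]
and so $\mu(E) \leq 8sb$ by (\ref{eq:choice}).

Lemma \ref{lem:heat} applied to $f-1/2$ shows that $u$ is $1/(2s)$-Lipschitz. Therefore:
\[
\Phi := \min\brac{1,(2u-1/2)_+}
\]
is $1/s$-Lipschitz. If $x \in A \setminus E$ then $u(x)>3/4$, so $\Phi \equiv 1$ near $x$. If $x \notin A \cup E$ then $u(x)<1/4$, so $\Phi \equiv 0$ near $x$. In both cases $\Phi(x)=\chi_A(x)$ and $|\nabla \Phi|(x)=0$.
\end{proof}

\subsection{From $q$-capacity to isoperimetry}

Choosing $s$ already gives a converse to Maz'ya's inequality, one volume at a time.

\begin{cor} \label{cor:cap}
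Let $\mu$ be $\kappa$-semi-convex, $1 \leq q < \infty$, $0<a \leq 1/2$ and $\lambda>0$. Then:
\[
Cap_q\brac{\frac{a}{2},\frac{3a}{2}} \geq \lambda a^{1/q} \quad \Longrightarrow \quad \tilde{I}(a) \geq \frac{a \lambda}{16} \min\brac{1,\frac{\lambda}{\sqrt{2\kappa}}}^{q-1} ~.
\]
\end{cor}

\begin{proof}
Let $\mu(A) \in \set{a,1-a}$ and $\mu^+(A)<b<\infty$. Put $\beta := 16b/a$, and apply Proposition \ref{prop:test} with $1/s := \max(\beta,\sqrt{2\kappa})$. Then $\mu(E) \leq s \beta a/2 \leq a/2$. After replacing $\Phi$ by $1-\Phi$ if $\mu(A) \neq a$, we therefore have:
\begin{equation} \label{eq:admissible}
\mu\set{\Phi=1} \geq a/2 ~, \qquad \mu\set{\Phi=0} \geq 1 - 3a/2 ~.
\end{equation}
Consequently:
\[
\lambda^q \leq \frac{1}{a} \int |\nabla \Phi|^q d\mu \leq \frac{\mu(E)}{a s^q} \leq \beta \max(\beta,\sqrt{2\kappa})^{q-1} ~.
\]
If the maximum is $\beta$, this gives $\beta \geq \lambda$. Otherwise it gives $\beta \geq \lambda (\lambda/\sqrt{2\kappa})^{q-1}$. Now let $b$ decrease to $\mu^+(A)$ and take the infimum over $A$.
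\end{proof}

\section{The Converse Statement} \label{sec:converse}

We prove Theorem \ref{thm:Milman} in the following stronger form.

\begin{thm} \label{thm:main}
Let $1 \leq q < \infty$, and let $N \in \J$ with $N(x)^{1/q}/x$ non-decreasing. If $\mu$ is $\kappa$-semi-convex and satisfies (\ref{eq:OS}), then:
\[
\tilde{I}(a) \geq C_{N,q} \min\brac{D,\frac{D^q}{\kappa^{(q-1)/2}}} a^{1-1/q} N^\wedge(a) \qquad \forall a \in [0,1/2] ~,
\]
where $C_{N,q} := \frac{1}{64} \min\brac{1,N^\wedge(1)/6}^{q-1}$.
\end{thm}

\begin{rem}
The minimum in the conclusion equals $D \min(1,D/\sqrt{\kappa})^{q-1}$, which does not increase when $q$ is replaced by $r=\max(q,2)$. So Theorem \ref{thm:Milman} follows for $q<\infty$. For $q=\infty$ its hypothesis on $N$ asks that $1/x$ be non-decreasing, and there is nothing to prove; see however Remark \ref{rem:infty}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
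We may assume $a>0$. Since $N^\wedge(v)/v^{1/q} = N(x)^{1/q}/x$ for $x = N^{-1}(1/v)$, this ratio is non-increasing in $v$. In particular:
\begin{equation} \label{eq:N}
N^\wedge(a/2) \geq N^\wedge(a)/2 ~, \qquad N^\wedge(a)/a^{1/q} \geq N^\wedge(1) ~.
\end{equation}
Let $\Phi \in \F$ satisfy (\ref{eq:admissible}). Both $\set{\Phi=0}$ and $\set{\Phi=1}$ have measure at least $a/2$, and $|\Phi - M_\mu \Phi| \geq 1/2$ on one of them. By (\ref{eq:OS}) and (\ref{eq:N}):
\begin{equation} \label{eq:lower}
\norm{|\nabla \Phi|}_{L_q(\mu)} \geq \frac{D}{2} N^\wedge(a/2) \geq \frac{D}{4} N^\wedge(a) ~.
\end{equation}
Hence Corollary \ref{cor:cap} applies with $\lambda := D N^\wedge(a)/(4a^{1/q}) \geq D N^\wedge(1)/4$. As $4\sqrt{2} \leq 6$, it gives:
\[
\tilde{I}(a) \geq \frac{D}{64} \min\brac{1,\frac{N^\wedge(1)}{6} \cdot \frac{D}{\sqrt{\kappa}}}^{q-1} a^{1-1/q} N^\wedge(a) ~.
\]
The theorem follows, since $\min(1,xy) \geq \min(1,x) \min(1,y)$ for $x,y>0$.
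\end{proof}

\begin{rem} \label{rem:infty}
Let $q=\infty$ and let $N$ be any Young function. The first inequality in (\ref{eq:N}) holds by convexity, so (\ref{eq:lower}) remains valid. For the $1/s$-Lipschitz function $\Phi$ in the proof of Corollary \ref{cor:cap}, it yields $D N^\wedge(a)/4 \leq \max(\beta,\sqrt{2\kappa})$. Thus $\tilde{I}(a) \geq D a N^\wedge(a)/64$ whenever $D N^\wedge(a) \geq 6\sqrt{\kappa}$, and in particular for all $a \in [0,1/2]$ if $\kappa=0$.
\end{rem}

\begin{rem}
For every $1<q<\infty$ and every $N$, the power $D^q$ in Theorem \ref{thm:main} is optimal. On $\Real$, take $d\mu = \delta \cosh(x) \chi_{[-R,R]}(x) \, dx$ with $\delta := 1/(2 \sinh R)$. This measure is $1$-semi-convex: it is the limit as $m \to \infty$ of the probability measures with densities proportional to $\cosh(x) \exp(-m(|x|-R)_+^3)$. By H\"older's inequality, on $[-R,R]$:
\[
|f - M_\mu f| \leq \int_{-R}^R |f'| \, dx \leq c_q \, \delta^{-1/q} \norm{f'}_{L_q(\mu)} ~,
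\]
where $c_q := (\int_\Real (\cosh x)^{-1/(q-1)} dx)^{1-1/q}$. So (\ref{eq:OS}) holds with $D = \delta^{1/q}/(c_q N^\wedge(1))$, which tends to $0$ as $R \to \infty$. On the other hand, a half-line shows that $\tilde{I}(1/2) \leq \delta = (c_q N^\wedge(1) D)^q$.
\end{rem}

Finally, constants which are uniform as $q \to 1$ are obtained in \cite{MilmanConverse} for $q$-log-Sobolev inequalities by means of a second proof. This too follows directly from Corollary \ref{cor:cap}, with $D^q/\kappa^{(q-1)/2}$ in place of $D^2/\sqrt{\kappa}$. Write $Ent_\mu(h) := \int h \log h \, d\mu - \int h \, d\mu \, \log \int h \, d\mu$.

\begin{cor}
Let $1 \leq q \leq 2$, and let $\mu$ be $\kappa$-semi-convex with $D \, Ent_\mu(|f|^q)^{1/q} \leq \norm{|\nabla f|}_{L_q(\mu)}$ for all bounded $f \in \F$. Then:
\[
\tilde{I}(a) \geq \frac{1}{160} \min\brac{D,\frac{D^q}{\kappa^{(q-1)/2}}} a \log^{1/q}(1/a) \qquad \forall a \in (0,1/2] ~.
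\]
\end{cor}

\begin{proof}
Put $\ell := \log(1/a) \geq \log 2$. If $\Phi : M \to [0,1]$ satisfies (\ref{eq:admissible}), Jensen's inequality on $\set{\Phi>0}$ gives:
\[
Ent_\mu(\Phi^q) \geq \int \Phi^q d\mu \cdot \log \frac{1}{\mu\set{\Phi>0}} \geq \frac{a}{2} \log \frac{2}{3a} \geq \frac{a \ell}{5} ~.
\]
Apply Corollary \ref{cor:cap} with $\lambda := D (\ell/5)^{1/q}$, and use $5^{1/q} \leq 5$ and $2^{-(q-1)/2} \ell \geq \ell^{1/q}/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BakryEmery}
D.~Bakry and M.~\'Emery.
Diffusions hypercontractives.
In \emph{S\'eminaire de probabilit\'es XIX}, Lecture Notes in Math. 1123, pages 177--206. Springer, 1985.

\bibitem{BakryLedoux}
D.~Bakry and M.~Ledoux.
L\'evy--Gromov's isoperimetric inequality for an infinite-dimensional diffusion generator.
\emph{Invent. Math.}, 123:259--281, 1996.

\bibitem{Buser}
P.~Buser.
A note on the isoperimetric constant.
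\emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 15:213--230, 1982.

\bibitem{KNOW}
P.~Kothari, A.~Nayyeri, R.~O'Donnell and C.~Wu.
Testing surface area.
In \emph{Proc. 25th ACM-SIAM Symposium on Discrete Algorithms}, 2014.

\bibitem{LedouxBuser}
M.~Ledoux.
A simple analytic proof of an inequality by P.~Buser.
\emph{Proc. Amer. Math. Soc.}, 121:951--959, 1994.

\bibitem{LedouxSurvey}
M.~Ledoux.
Spectral gap, logarithmic Sobolev constant, and geometric bounds.
In \emph{Surveys in Differential Geometry IX}, pages 219--240. International Press, 2004.

\bibitem{LedouxConcentration}
M.~Ledoux.
From concentration to isoperimetry: semigroup proofs.
In \emph{Concentration, Functional Inequalities and Isoperimetry}, Contemp. Math. 545, pages 155--166. Amer. Math. Soc., 2011.

\bibitem{Matei}
A.-M.~Matei.
First eigenvalue for the $p$-Laplace operator.
\emph{Nonlinear Anal.}, 39:1051--1068, 2000.

\bibitem{Mazya}
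V.~G.~Maz'ya.
\emph{Sobolev Spaces}. Springer, 1985.

\bibitem{MilmanRole}
E.~Milman.
On the role of convexity in functional and isoperimetric inequalities.
\emph{Proc. London Math. Soc. (3)}, 99:32--66, 2009. arXiv:0804.0453.

\bibitem{MilmanConverse}
E.~Milman.
A converse to the Maz'ya inequality for capacities under curvature lower bound.
In \emph{Around the Research of Vladimir Maz'ya I}. Springer, 2010. arXiv:0903.4822.

\bibitem{MilmanDuke}
E.~Milman.
Isoperimetric and concentration inequalities: equivalence under curvature lower bound.
\emph{Duke Math. J.}, 154:207--239, 2010. arXiv:0902.1560.

\bibitem{Neeman}
J.~Neeman.
Testing surface area with arbitrary accuracy.
In \emph{Proc. 46th ACM Symposium on Theory of Computing}, 2014. arXiv:1309.1387.

\bibitem{Wang}
F.-Y.~Wang.
\emph{Analysis for Diffusion Processes on Riemannian Manifolds}. World Scientific, 2014.

\end{thebibliography}

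\end{document}
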